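# Minimax Regret in Extensive-Form Games with Behavioral Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farina, Kroer and Sandholm bounded the regret of a player whose action distribution at each information set is confined to a polytope. We determine the minimax regret rate of this problem up to a universal constant, for every tree and every choice of polytopes. The optimal rate was previously known only without constraints. It is attained by a dilated regularizer, with one tree traversal per round. For trembling-hand perturbations we give an explicit optimal regularizer. For arbitrary polytopes given by their vertices, we give an explicit one that is optimal up to the square root of a doubly logarithmic factor.

## 1. Setting and previous results

A player with perfect recall faces a rooted tree with $N\ge2$ nodes. Each internal node is a *decision node* (information set) or an *observation node*. A decision node $j$ has children $ja$, $a\in A_j$, and a nonempty polytope $Q_j\subseteq\Delta(A_j)$ of permitted distributions. We delete actions that have probability zero throughout $Q_j$. We write $j\prec z$ if the decision node $j$ lies on the path to the leaf $z$.

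A strategy $q\in\prod_jQ_j$ has sequence form $x$, where $x_h$ is the product of the action probabilities on the path to $h$. These vectors form a compact convex set $X$. In the same way, arbitrary distributions at the observation nodes give vectors $y\in Y$. We write $\mathbb E_{q,y}$ for expectation over a leaf $z$ drawn with probability $x_zy_z$.

In round $t$ the player chooses $x^t\in X$ and then sees a reward vector $w^t_z=y^t_zr^t_z$, where $y^t\in Y$ and $r^t_z\in[-1,1]$ are adversarial. The regret is $\max_{x\in X}\sum_{t\le T}\langle w^t,x-x^t\rangle$. Let $R_T$ be the minimax expected regret. This is the full-information model of [6, 7], with constraints added.

The best previous results are the following.

* Farina, Kroer and Sandholm [1, Theorem 5] obtain regret $O(J\sqrt{mT})$, for $J$ decision nodes and polytopes with at most $m$ vertices. Their later laminar decomposition [2] bounds the regret by $\max_{x\in X}\sum_jx_j\hat R_j$, where $\hat R_j$ is a local regret at $j$.
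* Without constraints, regret $O(\sqrt{T\log|\mathcal V|})$ is achievable, where $\mathcal V$ is the set of reduced pure strategies [4, 5, 6]. The proof in [6] uses strong convexity of dilated entropy. It therefore also applies to $X$, with $\log|\mathcal V|$ replaced by the range of dilated entropy on $X$.
* Without constraints, Soleymani, Fan, Ratliff, Jaillet and Farina [7] prove the matching lower bound $\Omega(\sqrt{T\log|\mathcal V|})$ for $T\ge C\log^{14}(|\mathcal V|+1)$.
* For general symmetric action and loss sets, some regularizer is optimal up to a constant [8, 9]. The construction in [9] takes time exponential in the total dimension.

## 2. Results

### A local function

Let $Q\subseteq\Delta(A)$ be a polytope and $\beta>0$. With $0/0=0$, put
$$\Omega_\beta(q,v)=\sum_a\frac{v_a^2}{\beta q_a+|v_a|}.$$

An *experiment from $q$* is a finite probability tree whose nodes carry states in $Q$, starting at $q$. Each move from a state $p$ is of one of two kinds.

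* A *free move* goes to a random state with mean $p$.
* A *timed move* of duration $t>0$ goes to $p\pm d\in Q$ according to a fair sign. It earns
$$t\,\Omega_\beta(p,d/\sqrt t)=\sum_a\frac{d_a^2}{\beta p_a+|d_a|/\sqrt t}.\tag{1}$$

The total duration on every branch is at most $1$. For $q$ in the relative interior $\operatorname{ri}Q$, let $F_Q(q,\beta)$ be the supremum of the expected earnings. Extend it to $Q$ by continuity (Lemma 4). Write $F_j=F_{Q_j}$.

### The invariant

A *tuning* assigns positive numbers $b_h,\theta_h$ to the nodes, such that:

* $b$ is nondecreasing from the root to the leaves;
* $\theta_{\rm root}=1$ and $\theta_{ja}=\theta_j$;
* $\sum_c\theta_c\le\theta_o$, summing over the children of any observation node $o$.

Given a tuning and local functions $G_j(q,\beta)$, define
$$g_j(q)=\frac{G_j(q,b_j\sqrt{\theta_j})}{\sqrt{\theta_j}},\qquad 
\Lambda_G(b,\theta)=\max_{q,y}\mathbb E_{q,y}\Big[b_z+\sum_{j\prec z}g_j(q_j)\Big].$$
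Thus $\Lambda_G$ is the root value of the recursion
$$V_z=b_z,\qquad V_o=\max_cV_c,\qquad V_j=\max_{q\in Q_j}\Big[g_j(q)+\sum_aq_aV_{ja}\Big].\tag{2}$$
When $G=F$ we write $f_j$ for $g_j$. Finally, set
$$\Gamma=\inf_{b,\theta}\Lambda_F(b,\theta).$$

**Theorem 1 (minimax rate).** For every tree and all polytopes $Q_j$,
$$R_T\le8\,\Gamma\sqrt T\quad\text{for all }T,\qquad\qquad \liminf_{T\to\infty}\frac{R_T}{\sqrt T}\ge\frac{\Gamma}{600}.$$

The upper bound is attained by follow-the-regularized-leader (FTRL), with a multiple of the dilated regularizer
$$\Psi(x)=-\sum_jx_j\theta_j\,g_j(q_j)\tag{3}$$
for $G=F$. Each round solves one *local problem* per decision node: maximize $G_j(\cdot,\beta)$ plus a linear function over $Q_j$.

**Theorem 2 (explicit algorithms).** Suppose the data are rational and $X$ is not a single point. In each case below there are explicit functions $G_j$ and a tuning with $\Lambda_G=O(\kappa\Gamma)$, for which FTRL has regret at most $8\Lambda_G\sqrt T$. The tuning is found with polynomially many arithmetic operations and local problems.

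1. If every $Q_j$ is a perturbed simplex $\{q\in\Delta(A_j):q\ge l_j\}$, then $\kappa=1$. A local problem is a search for one scalar multiplier.
2. If every $Q_j$ is given by at most $m$ vertices, then $\kappa=\sqrt{\log\log(8mN)}$. A local problem is a convex program of polynomial size.

**Corollary 3 (equilibria).** Consider a constrained two-player zero-sum game with payoffs in $[-1,1]$. Let $\Lambda,\Lambda'$ be the values of the players' tunings in either theorem. Then $O(T)$ traversals give a strategy pair with duality gap at most $50\Lambda\Lambda'/T$.

For comparison, the $O(1/T)$ bound of [3] for perturbed games has a constant exponential in the depth.

### Comparison and scope

All constants above are independent of the depth, the branching and the polytopes. By Theorem 1, every guarantee of the form $B\sqrt T$ has $\Gamma\le600B$. So our bound is never worse than an earlier one by more than a constant. Without constraints, [6, 7] show that $\Gamma\asymp\sqrt{\log|\mathcal V|}$.

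With constraints the gain can be large. Take $n$ levels of stop/continue decisions, where stopping must have probability at least $1/2$. Between levels, continuing leads to one of four observations. The coefficients of $\sqrt T$ have the following orders (Section 6).

| Guarantee | Coefficient |
|---|---|
| Theorem 5 of [1] | $4^n$ |
| $\sqrt{\log\lvert\mathcal V\rvert}$ | $2^n$ |
| Dilated entropy restricted to $X$ | $2^{n/2}$ |
| Laminar bound, even with $\hat R_j=(\sum_ty_j^t)^{1/2}$ | $n$ |
| This paper | $O(\sqrt{\log n})$ |

Like that of [7], our lower bound is for worst-case rewards on a given tree, not for a given payoff matrix. Unlike theirs, it is asymptotic in $T$. The computational statements assume exact arithmetic and exact local solutions.

Several ideas are borrowed. Dilated regularizers are due to Hoda et al. [10], and the norm in Section 4 is from [6]. The function $F$ generalizes the maximal martingale variation of Mertens and Zamir [11]. The link between regret and martingales follows [8, 12]. Our two martingale inequalities are variants of those of Burkholder and Davis. Regularizers with root-logarithmic growth, as in Sections 6 and 7, appear for the experts problem in [13].

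## 3. Properties of the local function

Write
$$\partial_v^2G(q)=\limsup_{s\to0}\frac{G(q+sv)+G(q-sv)-2G(q)}{s^2}.$$

**Lemma 4.** Let $F=F_Q$.

1. $F$ is jointly continuous, concave in $q$, and $0\le F\le|A|$. As functions of $\beta$, $F$ is nonincreasing and $\beta F$ is nondecreasing.
2. If $q\pm sv\in Q$ for small $s$, then $2\Omega_\beta(q,v)+\partial_v^2F(q,\beta)\le F(q,\beta)$.
3. Fix $q\in\operatorname{ri}Q$ and $\beta$. For all large $n$, some experiment from $q$ has exactly $n$ timed moves on every branch, each of duration $1/n$, and has expected earnings at least $F(q,\beta)/24$.

*Proof.* (1) The states form a martingale, so $\mathbb E\sum d_a^2\le1$ for each $a$, where the sum is over timed moves. By (1) and Cauchy–Schwarz, coordinate $a$ earns at most $\mathbb E\sum\sqrt t\,|d_a|\le1$.

An initial free move gives concavity. A bounded concave function on the relative interior of a polytope extends continuously to the polytope [14, Theorem 10.3]. Both monotonicity statements hold termwise in (1). Together with continuity in $q$, they give joint continuity.

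(2) Multiplying all durations by $1-t$ retains at least a fraction $\sqrt{1-t}$ of the earnings. Making one timed move and then such a shortened experiment gives
$$F(q)\ge t\,\Omega_\beta(q,v)+\sqrt{1-t}\;\frac{F(q+\sqrt tv)+F(q-\sqrt tv)}2 .$$
This holds for points of $\operatorname{ri}Q$, and by continuity for points of $Q$. Subtract $\sqrt{1-t}\,F(q)$, divide by $t$, and let $t\to0$.

(3) Take an experiment earning at least $F/2$. For each timed move $(p,d,t)$, let $k=\lceil2\sqrt{tn}\rceil$. Replace the move by $\lfloor tn\rfloor$ steps of a random walk with increments $\pm d/k$, stopped at $p\pm d$. Each step has duration $1/n$. Finish with a free move to $\{p\pm d\}$, which restores the original law.

By Kolmogorov's inequality the walk is stopped with probability at most $1/4$. Its states $p'$ satisfy $p'_a\le2p_a$, because $|d_a|\le p_a$. By (1), each unstopped step therefore earns at least $1/(2k^2)$ times the original earning. The fraction retained is at least $3\lfloor tn\rfloor/(8k^2)$, which tends to $3/32>1/12$. Finally, pad each branch with null moves ($d=0$). ∎

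Call $G$ *admissible* if each $G(\cdot,\beta)$ is continuous, concave and nonnegative on $Q$, and
$$\Omega_\beta(q,v)+\partial^2_vG(q,\beta)\le G(q,\beta)$$
for all $q\in\operatorname{ri}Q$ and all $v$ parallel to $Q$. By Lemma 4, $F$ is admissible. We have the scaling identity
$$\Omega_{b\sqrt\theta}(q,\sqrt\theta\,v)=\sqrt\theta\,\Omega_b(q,v).\tag{4}$$
Hence admissibility implies
$$\Omega_{b_j}(q,v)\le g_j(q)-\theta_j\,\partial_v^2g_j(q).\tag{5}$$

## 4. The upper bound

Let $\|\xi\|=\max_{y\in Y}\sum_zy_z|\xi_z|$. Every reward vector has dual norm at most $1$.

**Proposition 5.** Let the $G_j$ be admissible, fix a tuning, and put $\Lambda=\Lambda_G(b,\theta)$. Then $-\Lambda\le\Psi\le0$, and $\Psi$ is $1/(25\Lambda)$-strongly convex on $X$ with respect to $\|\cdot\|$.

*Proof.* The range bound holds because $\theta\le y$ for some $y\in Y$. Each term $x_jg_j(q_j)$ is the perspective of a bounded continuous concave function. So $\Psi$ is continuous and convex. It suffices to prove strong convexity on the dense convex set of strategies with all $q_j\in\operatorname{ri}Q_j$. On this set all $x_h$ are positive.

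Take a segment in this set, with direction $\xi$. At almost every point $x$ of the segment, all terms of $\Psi$ have second-order expansions. Fix such an $x$ and put $v_{j,a}=(\xi_{ja}-q_{j,a}\xi_j)/x_j$. Along $x+s\xi$,
$$q_j(s)=q_j+\frac{sx_j}{x_j+s\xi_j}\,v_j .$$
Expanding in $s$ gives
$$\Psi''=-\sum_jx_j\theta_j\,\partial^2_{v_j}g_j(q_j),\tag{6}$$
where every term is nonnegative.

Fix $y$ and draw a path according to $(q,y)$. If it takes action $a$ at $j$, set $u_j=v_{j,a}/q_{j,a}$. The $u_j$ are martingale differences, since $\sum_av_{j,a}=0$. The product rule gives $\xi_z=x_z\sum_{j\prec z}u_j$.

Let $\omega_b(u)=u^2/(b+|u|)$ and $\phi_b(s)=\sqrt{s^2+b^2}-b$. Since $|\phi_b'|\le1$ and $\phi_b''\le1/b$,
$$\phi_b(s+u)-\phi_b(s)-\phi_b'(s)u\le\min\{u^2/(2b),\,2|u|\}\le\tfrac52\omega_b(u).$$
Also $\phi_b(s)$ is nonincreasing in $b$, and $\phi_b(s)\ge|s|-b$. Telescoping along the path yields
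$$\sum_zy_z|\xi_z|=\mathbb E\Big|\sum_{j\prec z}u_j\Big|\le\mathbb E\Big[b_z+\tfrac52\sum_{j\prec z}\omega_{b_j}(u_j)\Big].$$

Given that $j$ is reached, the mean of $\omega_{b_j}(u_j)$ is $\Omega_{b_j}(q_j,v_j)$. By (5), (6) and $y_j\le1$, we get $\|\xi\|\le\frac52(\Lambda+\Psi'')$. Apply this to positive multiples of $\xi$ and optimize the multiple. The result is $\|\xi\|^2\le25\Lambda\Psi''$.

For a convex function of one variable, this almost-everywhere bound on the second derivative implies strong convexity. ∎

**The algorithm.** For $\mu>0$, the function $\psi=25\mu\Lambda\Psi$ is $\mu$-strongly convex and has range at most $25\mu\Lambda^2$. Let $x(W)$ maximize $\langle W,x\rangle-\psi(x)$ over $X$, and let $\psi^*(W)$ be the maximum. One backward pass computes $x(W)$: add the children's values at observation nodes, and solve a local problem at decision nodes.

Put $W^t=\sum_{s\le t}w^s$ and $\hat x^t=x(W^t)$. Given a prediction $\tilde w^t$, play $x^t=x(W^{t-1}+\tilde w^t)$. The analysis is standard [15]. Strong convexity at $x^t$ and at $\hat x^{t-1}$ gives
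$$\psi^*(W^t)-\psi^*(W^{t-1})\le\langle w^t,x^t\rangle+\langle w^t-\tilde w^t,\hat x^t-x^t\rangle-\tfrac\mu2\|\hat x^t-x^t\|^2-\tfrac\mu2\|x^t-\hat x^{t-1}\|^2 .$$
Summing over $t$,
$$\text{regret}\le25\mu\Lambda^2+\sum_t\Big[\frac{\|w^t-\tilde w^t\|_*^2}{2\mu}-\frac\mu2\|x^t-\hat x^{t-1}\|^2\Big].\tag{7}$$
With $\tilde w^t=0$ and $\mu=\sqrt{T/50}/\Lambda$, the regret is at most $\sqrt{50T}\,\Lambda\le8\Lambda\sqrt T$. Taking $G=F$ proves the upper bound of Theorem 1.

**Proof of Corollary 3.** The norm is computed by taking sums at decision nodes and maxima at observation nodes. Given $\xi$, choose actions in proportion to the norms of its restrictions to their subtrees. This gives an unconstrained strategy $\bar x$ with $|\xi_z|\le\|\xi\|\bar x_z$ for all $z$. Hence the bilinear payoff $u$ of the game satisfies $|u(\xi,\xi')|\le\|\xi\|\|\xi'\|$.

As in Nesterov's dual extrapolation, let each player predict the reward vector induced by the opponent's $\hat x^{t-1}$. Take $\mu=\Lambda'/\Lambda$ and $\mu'=1/\mu$. When the two bounds (7) are added, the sums over $t$ contribute at most zero. The total regret is thus at most $50\Lambda\Lambda'$. It equals $T$ times the duality gap of the average strategies. ∎

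## 5. The lower bound

Fix $0<\epsilon\le1/100$.

**Step 1: a self-consistent tuning.** Choose $q_j\in Q_j$ at each decision node. At each observation node choose a distribution $\vartheta_o$ in the restricted simplex $(1-\epsilon)\Delta+\epsilon\cdot\text{uniform}$. Let $\theta\in Y$ be the sequence form of $\vartheta$.

Define $b$ from the top down. Let $b_h^-$ be the value at the parent of $h$, with $b_{\rm root}^-=\epsilon$. Set $b_h=b_h^-$ unless $h$ is a decision node. At a decision node, solve
$$b_j=b_j^-+F_j(q_j,b_j\sqrt{\theta_j})/\sqrt{\theta_j}.$$
By Lemma 4(1), the solution is unique and continuous in $(q,\vartheta)$. Compute $V$ from (2) with $G=F$.

Map $(q,\vartheta)$ to the set of pairs $(q',\vartheta')$ in which each $q'_j$ attains the maximum in (2), and each $\vartheta'_o$ maximizes $\sum_c\vartheta'_{o,c}V_c$ over the restricted simplex. This correspondence has a closed graph and nonempty convex values. By Kakutani's theorem it has a fixed point.

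Fix this point and its tuning. Put $\delta_j=b_j-b_j^-=f_j(q_j)$. Since $\sum_c\vartheta_{o,c}V_c\ge(1-\epsilon)V_o$, backward induction gives
$$(1-\epsilon)^N\Gamma\le\mathbb E_{q,\theta}\Big[b_z+\sum_{j\prec z}\delta_j\Big]\le2\,\mathbb E_{q,\theta}\,b_z .$$
Let $\bar q_j=(1-\epsilon)q_j+\epsilon q_j^\circ$, for some $q_j^\circ\in\operatorname{ri}Q_j$. Then
$$f_j(\bar q_j)\ge(1-\epsilon)\delta_j,\qquad \mathbb E_{\bar q,\theta}\,b_z\ge\tfrac12(1-\epsilon)^{2N}\Gamma.\tag{8}$$

**Step 2: the adversary.** In this step, $O(\cdot)$ and $o(\cdot)$ refer to $T\to\infty$ with everything else fixed.

Since $\theta$ is a mixture of $0/1$ vectors in $Y$, we can fix $0/1$ vectors $y^1,\dots,y^T\in Y$ with
$$n_h:=\sum_ty_h^t=(1+o(1))\,\theta_hT .$$
Call $j$ *active* in round $t$ if $y_j^t=1$.

Independently for each $j$, run the experiment of Lemma 4(3) from $\bar q_j$, with $n=n_j$ and $\beta=b_j\sqrt{\theta_j}$. Let $q_j^*$ be its final state. Number its timed moves $1,\dots,n_j$, and extend the numbering in both directions by null moves.

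Draw independent offsets $K_j$, uniform on $\{-n_j,\dots,n_j-1\}$. In its $i$-th active round, node $j$ uses move number $K_j+i$. Write this move as $P_j\to P_j+\varepsilon_jD_j$, where $\varepsilon_j$ is the fair sign. In each active round, each of the moves $1,\dots,n_j$ is used with probability $1/(2n_j)$. By Lemma 4(3), (4) and (8), for large $T$,
$$\mathbb EP_j=\bar q_j,\qquad\mathbb ED_{j,a}^2\le1/n_j,\qquad\mathbb E\,\Omega_{b_j}(P_j,\sqrt TD_j)\ge\delta_j/50.\tag{9}$$

Consider a leaf with $y_z^t=1$. All $j\prec z$ are active. Let $p_j,d_j$ be the coordinates of $P_j,D_j$ for the action leading to $z$. Give this leaf the reward
$$r^t_z=\operatorname{sgn}L_z,\qquad L_z=\sum_{j\prec z}\varepsilon_jd_j\prod_{i\prec z,\ i\ne j}p_i,$$
with $\operatorname{sgn}0=0$. The reward is odd in the fresh signs, so it has mean zero given all earlier rewards. Every learner therefore has expected total reward zero.

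Now use the sequence form $x^*$ of $q^*$ as comparator. The experiments are independent martingales. Given the offsets and the histories through the current moves, $x_z^*$ has mean $\prod_{j\prec z}(p_j+\varepsilon_jd_j)$. Multiply by $r_z^t$, expand the product, and take expectations.

* The term with no $d_j$ contributes zero.
* The terms with one $d_j$ together contribute $\mathbb E|L_z|$.
* Each other term contributes $O(1/T)$, by independence and (9).

Khintchine's inequality states that $\mathbb E|\sum_i\varepsilon_ic_i|\ge\|c\|_2/\sqrt2$. Noting that $p_j=0$ forces $d_j=0$, we obtain
$$\mathbb E[w_z^tx_z^*]\ge\frac1{\sqrt2}\,\mathbb E\Big[\Big(\prod_{j\prec z}p_j\Big)\Big(\sum_{j\prec z}d_j^2/p_j^2\Big)^{1/2}\Big]-O(1/T).\tag{10}$$

If the move number of $j$ lies outside $[1,n_j]$, then $D_j=0$ and $P_j$ has conditional mean $\bar q_j$. The bracket in (10) is then linear in $P_j$. So we may evaluate (10) under the following law, which does not depend on $t$: with probability $1/2$, $(P_j,D_j)=(\bar q_j,0)$, and otherwise it is a uniformly chosen timed move.

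Generate a random path as follows. At observation nodes follow $\vartheta$. At a decision node $j$, draw $(P_j,D_j)$ from this law, draw $a\sim P_j$, and set $U_j=\sqrt T\,D_{j,a}/P_{j,a}$. The leaf has the law given by $(\bar q,\theta)$. Let $S=(\sum_{j\prec z}U_j^2)^{1/2}$. Summing (10) over rounds and leaves gives
$$R_T\ge(1-o(1))\sqrt{T/2}\;\mathbb ES-O(1).\tag{11}$$

**Step 3: bounding $\mathbb ES$.** Let $S_j$ be defined like $S$, using only the decision nodes strictly before $j$. Put $\rho_j=\max(b_j,S_j)$, which is known on arrival at $j$. By (9), the conditional mean of $\omega_{b_j}(U_j)$ on arrival is at least $\delta_j/50$. Hence
$$\mathbb E\sum_{j\prec z}\frac{b_j\delta_j}{\rho_j}\le50\,\mathbb E\sum_{j\prec z}\frac{b_j}{\rho_j}\,\omega_{b_j}(U_j).\tag{12}$$

On the right side of (12),
$$\frac{b_j}{\rho_j}\,\omega_{b_j}(U_j)\le\frac{U_j^2}{S_j+|U_j|}\le2\Big(\sqrt{S_j^2+U_j^2}-S_j\Big),$$
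and these bounds telescope to $2S$. On the left side, $b_j\delta_j\ge\frac12\big(b_j^2-(b_j^-)^2\big)$, so
$$\sum_{j\prec z}\frac{b_j\delta_j}{\rho_j}\ge\frac{b_z^2-\epsilon^2}{2\max(b_z,S)}\ge\frac12\Big(b_z-\frac S4-\epsilon\Big).$$
Thus $\mathbb E\,b_z\le201\,\mathbb ES+\epsilon$.

Combine this with (8) and (11). Letting $T\to\infty$ and then $\epsilon\to0$,
$$\liminf_{T\to\infty}\frac{R_T}{\sqrt T}\ge\frac{\Gamma}{402\sqrt2}\ge\frac\Gamma{600}.$$
This completes the proof of Theorem 1. ∎

## 6. Perturbed simplices

Both explicit constructions use the inequality
$$\frac{v^2}{\beta s+|v|}\le\frac{v^2}{\beta s+k}+k\qquad(s\ge0,\ k>0).\tag{13}$$
If $|v|\ge k$, the first term on the right suffices. Otherwise the second does.

Let $Q=\{q\in\Delta(A):q\ge l\}$ and $\tau=1-\sum_al_a$. If $Q$ is a point, take $G=0$. Assume from now on that $\tau>0$ and $|A|\ge2$.

Let $\varphi,\Phi$ be the standard normal density and distribution function, and put $I=\varphi\circ\Phi^{-1}$. This function is concave, symmetric about $1/2$, vanishes at $0$ and $1$, and satisfies $I''=-1/I$. On $[l_a,l_a+\tau]$ define
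$$r_a(s)=\ell\, I\Big(\Phi(t)-\frac{l_a+\tau-s}{\ell}\Big),\qquad\ell=\frac{\beta(l_a+\tau)}{\varphi(t)},$$
where $t$ is the largest solution of $\ell I\big((\Phi(t)-\tau/\ell)_+\big)=\beta l_a$. The left side of this equation is continuous in $t$, vanishes for very negative $t$, and tends to infinity with $t$. So the largest solution exists, and it satisfies $\Phi(t)\ge\tau/\ell$.

The function $\gamma_a(s)=r_a(s)-\beta s$ vanishes at both endpoints and satisfies $\gamma_a''=-1/(\beta s+\gamma_a)$. It is therefore concave, and positive between the endpoints. Define
$$G(q,\beta)=\sum_a\gamma_a(q_a).$$
By (13), $G$ is admissible. Its local problem is separable apart from the constraint $\sum_aq_a=1$, so it reduces to finding one multiplier.

**Lemma 6.** $G\le4F$. Consequently $\Lambda_G\le4\Lambda_F$ for every tuning.

*Proof.* Let $k_a(s)=\tau I((s-l_a)/\tau)$, so that $k_a''=-1/k_a$. We claim
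$$\gamma_a\le k_a\le r_a.\tag{14}$$
Both inequalities hold at the endpoints. At a positive interior maximum of $\gamma_a-k_a$, the second derivative would be $1/k_a-1/r_a>0$. At a positive interior maximum of $k_a-r_a$, it would be $1/r_a-1/k_a>0$. Both are impossible.

Let $q$ maximize $G/4-F$ over $Q$. It suffices to show $G(q)\le4F(q)$. Let $B=\{a:q_a>l_a\}$. If $|B|=1$, then $G(q)=0$ and we are done.

Otherwise, abbreviate $r_a=r_a(q_a)$. Let $a^*$ maximize $r_a$ over $B$, and put $\Sigma=\sum_{a\in B\setminus a^*}r_a$. By (14) and the symmetry and subadditivity of $I$,
$$\gamma_{a^*}(q_{a^*})\le k_{a^*}(q_{a^*})\le\sum_{a\in B\setminus a^*}k_a(q_a)\le\Sigma .$$
Hence $G(q)\le2\Sigma$.

For $a\in B\setminus a^*$, choose $v_a=\pm r_a$ in turn, each with sign opposite to the running sum. Choose $v_{a^*}$ so that the total is zero, and put $v_a=0$ outside $B$. Then $|v_{a^*}|\le\min(r_{a^*},\Sigma)$. Using $\beta q_a\le r_a$, we get
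$$\Omega_\beta(q,v)\ge\Sigma/2,\qquad-\partial_v^2G(q)=\sum_{a\in B}v_a^2/r_a\le2\Sigma .$$
Maximality of $q$ gives $\partial_v^2F(q)\ge\partial_v^2G(q)/4\ge-\Sigma/2$. Lemma 4(2) now yields $F(q)\ge\Sigma/2\ge G(q)/4$. ∎

**The example of Section 2.** At level $i=0,\dots,n-1$, take $\theta_j=4^{-i}$. Let $b$ be a constant tending to zero. If the player continues with probability $\lambda/2$, then (14) gives $g_j\le2^iI(\lambda)$. By (2), $\inf\Lambda_G\le v_n$, where $v_0=0$ and
$$v_{k+1}=\max_{\lambda\in[0,1]}[I(\lambda)+\lambda v_k]=\mathbb E\max(\zeta,v_k),\qquad\zeta\sim\mathcal N(0,1).$$
For independent copies $\zeta_i$, Jensen's inequality gives $v_n\le\mathbb E\max(0,\zeta_1,\dots,\zeta_n)\le\sqrt{2\log(n+1)}$. So $R_T\le8\sqrt{2T\log(n+1)}$.

For the other rows of the table, note that level $i$ has $4^i$ decision nodes, each with maximal reach $2^{-i}$. Hence $J\asymp\log|\mathcal V|\asymp4^n$. The range of dilated entropy on $X$ has order $\sum_i2^i$. Under uniform observations, the laminar bound is $\sum_i4^i2^{-i}\sqrt{4^{-i}T}=n\sqrt T$.

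## 7. Arbitrary polytopes

In this section $\lesssim$ hides universal constants. Fix $\beta>0$. For $c\in[0,1]$ and $\pi>0$, let $\chi=\chi_{c,\pi}$ solve
$$\chi''(s)=\frac1{\beta s+\chi(s)},\qquad\chi(c)=\pi,\qquad\chi'(c)=0 .$$
The solution is convex and at least $\pi$. Since $0<\chi''\le1/\pi$, it exists on all of $[0,1]$. Put
$$\sigma=\beta c+\pi,\qquad\ell=\frac\sigma{1+\beta},\qquad\Upsilon_\ell(u)=\frac{uL}{\beta+\sqrt{1+L}},\quad\text{where }L=\log(1+u/\ell).$$
The function $\Upsilon_\ell(u)$ increases with $u$ and decreases with $\ell$. It satisfies $\Upsilon_\ell(2u)\le4\Upsilon_\ell(u)$ and $\Upsilon_\ell(u)\le u^2/\sigma$.

**Lemma 7.** For $s\in[0,1]$, $\chi(s)\le\pi+10\,\Upsilon_\ell(|s-c|)$.

*Proof.* Let $u=|s-c|$, and let $r$ be the function $s'\mapsto\beta s'+\chi(s')$. At distance $t\le u$ from $c$ towards $s$, we have $r\ge\sigma(1-t/u)$. Taylor's formula gives $\chi(s)-\pi\le u^2/\sigma$. This is at most $4\Upsilon_\ell(u)$ when $u\le2\ell$.

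Now suppose $u>2\ell$, so that $L>1$.

If $\beta\ge\sqrt L$, then $c\le\sigma/\beta\le2\ell$, which forces $s>c$. Hence $r\ge\sigma+\beta t$, and $\chi'\le L/\beta$ on $[c,s]$.

If $\beta<\sqrt L$, integrate $rr''=1$ to get $(r')^2=\beta^2+2\log(r/\sigma)$. Between $c$ and $s$ we have $r\le\sigma+\beta u+u^2/\sigma\le\sigma(1+u/\ell)^2$. Hence $|\chi'|\le4\sqrt L$ there.

In both cases, integrating the bound on $\chi'$ proves the claim. ∎

**Construction.** Let $Q=\operatorname{conv}\{p^1,\dots,p^m\}$ and $\eta=1/(mN)$. Let coordinate $a$ range over $[\alpha_a,\alpha_a+\rho_a]$ on $Q$. Ignore coordinates with $\rho_a=0$. Let $\mathcal K_a$ consist of the functions $\chi_{c,\pi}$ for which

* $c\in\alpha_a+\eta\rho_a\{0,1,\dots,mN\}$, and
* $\pi$ is a power of two in $[(\eta\rho_a)^2/(1+2\beta),\,1]$.

For $\lambda\in\Delta_m$ write $q(\lambda)=\sum_i\lambda_ip^i$. Define
$$H(\lambda)=\sum_a\min_{\chi\in\mathcal K_a}\Big[2\sum_i\lambda_i\chi(p^i_a)-\chi(q_a(\lambda))\Big],\qquad G(q,\beta)=\max_{\lambda:\,q(\lambda)=q}H(\lambda).$$
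The function $H$ is continuous, concave and nonnegative. A local problem maximizes $H$ plus a linear function over $\Delta_m$.

**Admissibility.** The function $G$ is concave and upper semicontinuous on a polytope, so it is continuous [14, Theorem 10.2].

Fix $q\in\operatorname{ri}Q$. On the set $\{\lambda:q(\lambda)=q\}$, the brackets are affine in $\lambda$. By the minimax theorem there are convex combinations $\bar\chi_a$ of members of $\mathcal K_a$ such that
$$G(q')\le2\max_{\lambda:\,q(\lambda)=q'}\sum_{i,a}\lambda_i\bar\chi_a(p_a^i)-\sum_a\bar\chi_a(q'_a)\qquad(q'\in Q),$$
with equality at $q'=q$. The first term is concave in $q'$, so $\partial_v^2G(q)\le-\sum_a\bar\chi_a''(q_a)v_a^2$. Jensen's inequality gives $G(q)\ge\sum_a\bar\chi_a(q_a)$.

Finally, (13) says that $v^2/(\beta s+|v|)\le\chi''(s)v^2+\chi(s)$ for each $\chi\in\mathcal K_a$. This passes to convex combinations, so $G$ is admissible.

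**Lemma 8.** If all $\lambda_i\ge\eta$, then $H(\lambda)\lesssim\kappa\,F(q(\lambda),\beta)$, where $\kappa=\sqrt{\log\log(8mN)}$.

*Proof.* Let $n=\lceil\log_2(1/\eta)\rceil$ and $s_n=\sum_{i\le n}1/i\lesssim\kappa^2$. Consider the following experiment. Draw $2^n$ independent vertices from $\lambda$ and move freely to their average. Then, for $i=n,\dots,1$, keep either the first or the second half of the remaining $2^i$ samples, and move to its average in time $1/(is_n)$.

Fix a coordinate $a$. Let $M_i$ and $d_i$ be its state and displacement in move $i$. By (1), this coordinate earns at least $s_n^{-1/2}\sum_ie_i$, where
$$e_i=\mathbb E\frac{d_i^2}{\beta M_i+\sqrt i\,|d_i|}.$$
The fraction is a perspective function, and is jointly convex in $(M_i,d_i)$. Let $Z$ be coordinate $a$ of one sample. It suffices to find $\chi\in\mathcal K_a$ with $\mathbb E\chi(Z)\lesssim\sum_ie_i$.

*Scales.* Put
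$$c=\mathbb EZ,\qquad W=Z-c,\qquad\mu=\mathbb E|W|,\qquad\pi=\mathbb E\frac{W^2}{\beta c+(1+\beta)|W|},$$
and define $\sigma,\ell$ from $c,\pi$ as above. We have $\eta\rho_a\le\mu\le2c$. Jensen's inequality gives $\mu^2\le\pi(\beta c+(1+\beta)\mu)$.

It follows that $(\eta\rho_a)^2/(1+2\beta)\le\pi\le1$. It also follows that $\mu^2\le\pi(3\beta c+\mu)$, so $\mu\le2\sigma$. Since $\beta\mu\le2\sigma$ as well,
$$\mu\le4\ell,\qquad\mu^2\le5\pi\sigma,\qquad|W|\le4\ell/\eta.\tag{15}$$

*Small values.* Conditioning on the first sample and applying Jensen's inequality gives $e_1\ge\pi/4$. On the event $|W|\le32\ell$,
$$\Upsilon_\ell(|W|)\le\frac{W^2}\sigma\le\frac{33\,W^2}{\beta c+(1+\beta)|W|}.$$
So this event contributes at most $33\pi$ to $\mathbb E\Upsilon_\ell(|W|)$.

*Large values.* Let $\nu=2^i$, and call a sample *large* if $|W|>8\nu\ell$. By (15), a sample is large with probability at most $1/(2\nu)$. Given that it is not large, $|W|$ has mean at most $4\ell$.

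Condition on a specified sample being the only large one among the $\nu$ samples, with $W=w$. Under this conditioning,
$$|\mathbb Ed_i|\ge\frac{|w|}{2\nu},\qquad\beta\,\mathbb EM_i\le\beta\Big(c+4\ell+\frac{|w|}\nu\Big)\le(1+2\beta)\frac{|w|}\nu .$$
By Jensen's inequality, the fraction defining $e_i$ has conditional mean at least $|w|/(8\nu(\beta+\sqrt i))$. With probability at least $1/2$, none of the other samples is large. Summing over the $\nu$ positions,
$$e_i\ge\frac{\mathbb E\big[|W|\,\mathbf 1\{|W|>8\cdot2^i\ell\}\big]}{16(\beta+\sqrt i)} .$$
When $|W|>32\ell$, the indicator equals $1$ exactly for $i=1,\dots,i^*$, where $i^*\asymp\log(1+|W|/\ell)$. By (15), $i^*\le n$. Summing over $i$ and including the small values,
$$\pi+\mathbb E\,\Upsilon_\ell(|W|)\lesssim\sum_ie_i .$$

*Rounding.* Choose $\chi_{c',\pi'}\in\mathcal K_a$ with $c\le c'\le c+\mu$ and $\pi\le\pi'\le2\pi$. Its scale $\ell'$ is at least $\ell$. By Lemma 7 and (15),
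$$\mathbb E\chi_{c',\pi'}(Z)\le2\pi+10\,\mathbb E\Upsilon_\ell(|W|+\mu)\lesssim\pi+\mathbb E\Upsilon_\ell(|W|)+\mu^2/\sigma\lesssim\sum_ie_i.\qquad∎$$

It follows that $\Lambda_G\lesssim\kappa\Lambda_F$ for every tuning. To see this, take $(q,y)$ attaining $\Lambda_G$, with optimal vertex weights $\lambda_j$. Replace each $\lambda_j$ by $(1-1/N)\lambda_j+(1/N)\cdot\text{uniform}$. Each $H_j$ retains at least half its value. Each reach probability retains at least a fraction $(1-1/N)^N\ge1/4$. Lemma 8 now applies at every decision node.

## 8. Finding the tuning

We finish the proof of Theorem 2. Below, "poly" means polynomial in the input length.

**Bounds on $\Gamma$.** Proposition 5, applied at the midpoint of a diameter of $X$, gives $\operatorname{diam}(X)^2\le200\,\Gamma^2$. Since the data are rational and $X$ is not a point, $\Gamma\ge\delta$ for a known $\delta=2^{-\rm poly}$. Splitting $\theta$ uniformly and using $F\le N$ gives $\Gamma\le N^{N+2}$.

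Take a tuning with $\Lambda_F\le2\Gamma$. For every node $h$ we have $b_h\max_{x\in X}x_h\le\Lambda_F$. Hence $b_h\le2^{\rm poly}$.

**Rounding to a grid.** Round each $b_h$ up to the form $\delta2^i$, with $i\ge0$ an integer. At each observation node, replace each ratio $\theta_c/\theta_o$ by $(1-1/N)\theta_c/\theta_o+1/N^2$, rounded down to a power of $1-1/N$.

The result is a tuning. Each new $\theta_h$ is at least $1/16$ of its old value, and at least $(2N^2)^{-N}$. So all its values lie in a fixed grid of polynomial size.

By Lemma 4(1), $f_j$ is nonincreasing in $b_j$ and $\theta_j$, while $\theta_jf_j$ is nondecreasing in $\theta_j$. The rounded tuning therefore has $\Lambda_F\le32\Gamma+\delta\le33\Gamma$. By Sections 6 and 7, it has $\Lambda_G=O(\kappa\Gamma)$.

**Dynamic programming.** For grid values $b,\theta$, let $V(h,b,\theta)$ be the least value of (2) at $h$ over grid tunings of its subtree with $b_h\ge b$ and $\theta_h=\theta$. Infeasible entries are $+\infty$. Since (2) is monotone in the children's values,
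$$V(z,b,\theta)=b,\qquad V(o,b,\theta)=\min_{\sum_c\theta_c\le\theta}\ \max_cV(c,b,\theta_c),$$
$$V(j,b,\theta)=\min_{b'\ge b}\ \max_{q\in Q_j}\Big[\frac{G_j(q,b'\sqrt\theta)}{\sqrt\theta}+\sum_aq_aV(ja,b',\theta)\Big].$$

A decision entry needs polynomially many local problems. For an observation entry, try each entry of the children's tables as a threshold, and give each child the least $\theta_c$ that meets it. On this grid the families $\mathcal K_a$ have polynomial size.

The resulting tuning minimizes $\Lambda_G$ over the grid, so $\Lambda_G=O(\kappa\Gamma)$. Section 4 gives the regret bound. This proves Theorem 2. ∎
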